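\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Short proofs for solitary waves and the Cauchy problem of the half-wave-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bahri, Ibrahim and Kikuchi on the focusing half-wave-Schr\"odinger equation in the plane. First, a single compactness statement, proved without the Brezis--Lieb lemma or Lagrange multipliers, yields ground states, traveling waves and stability. Secondly, we prove instability with an explicit Lyapunov functional, the largest correlation of the solution with one fixed function. This needs no modulation theory and no decay or spectral information on the ground state. Finally, we treat the Cauchy problem in $L^2_xH^s_y$ and show that some upper bound on $s$ is necessary in general.
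\end{abstract}

\section{Introduction}
This note concerns the equation
\begin{equation}\label{WS}
i\partial_t\psi=L\psi-f(\psi)\quad\text{in }\R\times\R^2,\qquad
L:=-\partial_{xx}+|D_y|,\quad f(u):=|u|^{p-1}u,
\end{equation}
where $1<p<5$ unless stated otherwise. The model goes back to Xu~\cite{Xu}. Its solitary waves and Cauchy problem were studied by Bahri, Ibrahim and Kikuchi~\cite{BIK}. See \cite{EPB} for earlier work on the stationary equation and \cite{EHP,GHS} for other fractional powers in $y$. The paper \cite{BIK} states six theorems without singling out one, so we treat all six and keep their numbering. Theorems \ref{T1}--\ref{T5} are proved at full strength. The sixth needs a correction, which is explained in Remark~\ref{Rcauchy}.

The energy space is $X:=H^1_xL^2_y\cap L^2_xH^{1/2}_y$, with $\|u\|_X^2:=K(u)+\|u\|_2^2$. Here and below, $q:=p+1$ and
\begin{gather*}
K(u):=\|\partial_xu\|_2^2+\||D_y|^{1/2}u\|_2^2,\qquad P(u):=\|u\|_q^q,\\
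\cM(u):=\tfrac12\|u\|_2^2,\qquad \cH(u):=\tfrac12K(u)-\tfrac1qP(u).
\end{gather*}
As in \cite{BIK}, the statements on stability and instability are made under the following hypothesis.

\begin{assumption}\label{A}
Each $\psi_0\in X$ generates a unique solution $\psi\in C([0,T);X)$ of \eqref{WS}, where $T>0$ depends only on a bound for $\|\psi_0\|_X$. This solution conserves $\cM$ and $\cH$.
\end{assumption}

\begin{remark}
Negative times are covered by the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$. For $p\le2$, Chen~\cite{Chen} has proved global well-posedness in $X$.
\end{remark}

Let $\omega>0$ and $|v|<1$. The function $e^{i\omega t}Q(x,y+vt)$ solves \eqref{WS} exactly when
\begin{equation}\label{sp}
AQ=f(Q),\qquad A:=L-iv\partial_y+\omega .
\end{equation}
The symbol of $A$ is $\xi^2+|\eta|+v\eta+\omega$. Hence $\|u\|_A^2:=\int Au\,\bar u$ defines an equivalent Hilbert norm on $X$. The solutions of \eqref{sp} are the critical points of the action $\cS(u):=\frac12\|u\|_A^2-\frac1qP(u)$. We set
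\[
m_{\omega,v}:=\inf\{\cS(u)\mid u\in\mathcal N\},\qquad
\mathcal N:=\{u\in X\setminus\{0\}\mid \|u\|_A^2=P(u)\}.
\]
A \emph{ground state} is a non-zero solution of \eqref{sp} in $X$ with least action. We begin with standing waves, that is, $v=0$.

\begin{theorem}\label{T1}
For $1<p<5$, $\omega>0$ and $v=0$, the infimum $m_{\omega,0}$ is attained by a ground state.
\end{theorem}

\begin{definition}
A set $\Sigma\subset X$ is \emph{stable} if $\sup_{t\in\R}\dist_X(\psi(t),\Sigma)\to0$ as $\dist_X(\psi_0,\Sigma)\to0$. Let $G$ be the group of maps $u\mapsto e^{i\theta}u(\cdot+z)$, with $\theta\in\R/2\pi\mathbb Z$ and $z\in\R^2$. The wave $e^{i\omega t}Q$ is \emph{unstable} if the orbit $GQ$ is not stable.
\end{definition}

For $\mu>0$, let $I(\mu):=\inf\{\cH(u)\mid u\in X,\ \cM(u)=\mu\}$, and let $\Sigma(\mu)$ be the set of minimizers.

\begin{theorem}\label{T2}
Let $1<p<7/3$ and $\mu>0$. Then $\Sigma(\mu)\neq\emptyset$, and $\Sigma(\mu)$ is stable under Assumption~\ref{A}.
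\end{theorem}

\begin{remark}
The usual compactness proofs, including the two in \cite{BIK}, split a minimizing sequence by the Brezis--Lieb lemma and then use a strict subadditivity. See \cite{BFV} for a short version. We expand one square instead, which shows that a minimizing sequence already solves \eqref{sp} approximately. The other ingredients are known. They are Lieb's translation lemma \cite{Lieb} with a proof by frequency cut-off (compare \cite{BFV}), the scaling relation between the two minimization problems \cite[Chapter 8]{Caz}, and the passage from compactness to stability \cite{CL}.
\end{remark}

\begin{theorem}\label{T3}
Let $7/3<p<5$, $\omega>0$ and $v=0$. Under Assumption~\ref{A}, the wave $e^{i\omega t}Q$ is unstable for every ground state $Q$.
\end{theorem}

This is where the simplification is largest. The proof in \cite{BIK} follows \cite{SS,GSS,GR}. It constructs a modulation parameter, a Lyapunov functional depending on that parameter, and the Hamiltonian flow of this functional. It also uses the smoothness and decay theorems of \cite{EPB} and a multiplier theorem. Ohta \cite{O1,O2} removed the auxiliary flow from this scheme (see also \cite{FH}). His proofs are the simplest we know, and Lemma~\ref{Lconc} below is a form of his argument along straight lines. They still require differentiable modulation parameters, and they take a negative direction of the Hessian as an input.

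We use instead the functional
\begin{equation}\label{F}
F(u):=\max_{g\in G}\ \operatorname{Re}\int_{\R^2} gu\,\overline{\Phi},\qquad \Phi:=Q-i\varphi,
\end{equation}
where $\varphi$ is essentially the difference between $Q$ and a nearby dilate of $Q$. By the familiar envelope principle, the growth of a maximum is bounded from below by testing at any one maximizer. So the maximizer need not be unique or differentiable, and translations cost no extra work. The only estimate needed for $\varphi$ comes from the local compactness already used for Theorem~\ref{T1}.

The next two statements concern traveling waves.

\begin{theorem}\label{T4}
For $1<p<5$, $\omega>0$ and $|v|<1$, equation \eqref{sp} has a solution $Q_{\omega,v}\in X\setminus\{0\}$ with $\cS(Q_{\omega,v})=m_{\omega,v}$.
\end{theorem}

\begin{theorem}\label{T5}
Every such solution satisfies $\|\partial_xQ_{\omega,v}\|_2^2+\omega\|Q_{\omega,v}\|_2^2\le C_{p,\omega}(1-|v|)$. In particular, both norms tend to $0$ as $|v|\to1$.
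\end{theorem}

The last statement concerns the Cauchy problem in $Y:=L^2_xH^s_y(\R^2)$.

\begin{theorem}\label{T6}
Let $1<p\le5$ and $1/2<s\le1$, or let $p\in\{3,5\}$ and $s>1/2$. For each $\psi_0\in Y$ there are $T>0$ and a unique solution
\[
\psi\in C([-T,T];Y)\cap L^4((-T,T);L^\infty(\R^2))
\]
of \eqref{WS} with $\psi(0)=\psi_0$. If $p<5$, then $T$ depends only on $\|\psi_0\|_Y$. If $p\le2$, then uniqueness holds in $C([-T,T];Y)$.
\end{theorem}

\begin{remark}\label{Rcauchy}
In the 2018 text of \cite{BIK}, this theorem is stated for all $s>1/2$ and without the space $L^4L^\infty$, but the proof uses that space and needs $s<1$. Chen~\cite{Chen} has questioned the statement on both counts. We do not prove the literal statement: Appendix~\ref{appB} shows that it is false for $p<2$ and $s>7/2$. Also, for $p>2$, $f(u)$ need not be locally integrable when $u\in Y$, so some auxiliary condition is needed. Our proof of Theorem~\ref{T6} avoids the dyadic decomposition of \cite{BIK}, but we claim no new idea for it. The reduction to one dimension appears in \cite{TV,CGI}, see also \cite{Chen}, and the use of a weak metric is due to T.~Kato (see \cite[Section 4.4]{Caz}).
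\end{remark}

Section~\ref{S2} contains the compactness statement and the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{T3}, \ref{T5} and \ref{T6}, respectively. The appendices contain an estimate on the dilates of $Q$ and the counterexample.

\medskip\noindent
\textbf{Notation.}
\begin{enumerate}
\item[(i)] We write $\la u,w\ra:=\operatorname{Re}\int u\bar w$, also for the pairing of $X'$ with $X$. Derivatives of functionals are taken over $\R$.
\item[(ii)] We put $\alpha:=\frac34(p-1)$ and $T_\lambda u:=\lambda^{3/4}u(\lambda^{1/2}x,\lambda y)$. Then $T_\lambda$ is unitary on $L^2$, $K(T_\lambda u)=\lambda K(u)$ and $P(T_\lambda u)=\lambda^\alpha P(u)$. Note that $\alpha=1$ when $p=7/3$.
\end{enumerate}

\section{Stability result}\label{S2}
We start with three standard properties of $X$, which all follow from one estimate.

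\begin{lemma}\label{Lemb}
\begin{enumerate}
\item[\rm(i)] $X$ embeds continuously in $L^q$.
\item[\rm(ii)] If $u_n\rightharpoonup u$ in $X$, then $u_n\to u$ in $L^q_{\rm loc}$.
\item[\rm(iii)] If $\{u_n\}$ is bounded in $X$ and $\inf_n\|u_n\|_q>0$, then a subsequence of suitable translates $u_n(\cdot+z_n)$ has a non-zero weak limit in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a:=1+\xi^2+|\eta|$ and $1/r:=1/2-1/q$. The set $\{a\le R\}$ has measure at most $4R^{3/2}$, and $r>3$ because $q<6$. Hence $a^{-1/2}\in L^r$. Let $\Pi_R$ be the Fourier projection on $\{a\le R\}$, which is the convolution with a function in $L^2$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{tail}
\|u-\Pi_Ru\|_q\le C\|a^{-1/2}\|_{L^r(\{a>R\})}\|u\|_X,
\end{equation}
and the coefficient tends to $0$ as $R\to\infty$. The case $R=0$ is (i).

In (ii), $\Pi_R(u_n-u)$ is uniformly bounded and tends to $0$ pointwise, hence in $L^q_{\rm loc}$. Now use \eqref{tail} with $R$ large.

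In (iii), \eqref{tail} provides $R$ and $c>0$ such that
$c\le\|\Pi_Ru_n\|_q^q\le\|u_n\|_2^2\|\Pi_Ru_n\|_\infty^{q-2}$.
So there are points $z_n$ with $\inf_n|\Pi_Ru_n(z_n)|>0$. Any weak limit point $u$ of $u_n(\cdot+z_n)$ then has $\Pi_Ru(0)\ne0$.
\end{proof}

Fix $\omega>0$ and $|v|<1$, and let $d:=\inf_{u\in\mathcal N}\|u\|_A^2$. Then $m_{\omega,v}=(\frac12-\frac1q)d$, and $d>0$ by Lemma~\ref{Lemb}~(i). Every $u\neq0$ has a positive multiple in $\mathcal N$. Applying the definition of $d$ to this multiple gives
\begin{equation}\label{sharp}
\|u\|_A^2\ge d^{1-2/q}\|u\|_q^2\qquad(u\in X).
\end{equation}
In particular,
\begin{equation}\label{level}
P(u)=d\quad\Longrightarrow\quad\|u\|_A^2\ge d\ \text{ and }\ \cS(u)\ge m_{\omega,v}.
\end{equation}

\begin{proposition}\label{Pcomp}
Suppose that $\|u_n\|_A^2\to d$ and $P(u_n)\to d$. After translations, a subsequence converges in $X$ to a solution $Q$ of \eqref{sp} with $\|Q\|_A^2=P(Q)=d$.
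\end{proposition}

\begin{proof}
Let $w_n:=A^{-1}f(u_n)\in X$. By H\"older's inequality and \eqref{sharp},
\[
\|w_n\|_A^2=\la f(u_n),w_n\ra\le P(u_n)^{1-1/q}\,d^{1/q-1/2}\|w_n\|_A .
\]
Thus $\|w_n\|_A^2\le d+o(1)$, and therefore
\begin{equation}\label{square}
\|u_n-w_n\|_A^2=\|u_n\|_A^2-2P(u_n)+\|w_n\|_A^2\to0 .
\end{equation}
In other words, $Au_n-f(u_n)\to0$ in $X'$. By Lemma~\ref{Lemb}, after translating and extracting, $u_n\rightharpoonup Q\ne0$ in $X$ and $u_n\to Q$ in $L^q_{\rm loc}$. Hence $AQ=f(Q)$. Pairing with $Q$ shows that $Q\in\mathcal N$, so $\|Q\|_A^2\ge d=\lim\|u_n\|_A^2$. The weak convergence is therefore strong.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T4}]
Apply Proposition~\ref{Pcomp} to a minimizing sequence in $\mathcal N$. The limit is a solution with action $m_{\omega,v}$. It is a ground state because all non-zero solutions lie in $\mathcal N$.
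\end{proof}

Consequently, the ground states are exactly the solutions with $\|Q\|_A^2=P(Q)=d$. From here to the end of Section~\ref{S3} we take $v=0$, so that $\cS=\cH+\omega\cM$. If $Q$ is a ground state, then \eqref{sharp} for $T_\lambda Q$ reads
$\lambda K(Q)+\omega\|Q\|_2^2\ge\lambda^{2\alpha/q}d$,
with equality at $\lambda=1$. Differentiating there gives $K(Q)=2\alpha d/q$. Hence
\begin{equation}\label{h}
h(\lambda):=\cH(T_\lambda Q)=\frac dq\,(\alpha\lambda-\lambda^\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The map $u\mapsto\omega^{1/(p-1)}u(\omega^{1/2}x,\omega y)$ sends ground states of frequency $1$ to ground states of frequency $\omega$. It multiplies the mass by $\omega^{2/(p-1)-3/2}$. So we may choose $\omega$ and a ground state $Q$ with $\cM(Q)=\mu$.

For $u\ne0$, define $\lambda=\lambda(u)$ by $P(u)=\lambda^\alpha d$. Applying \eqref{level} to $T_{1/\lambda}u$ gives $K(u)/\lambda+2\omega\cM(u)\ge d=K(Q)+2\omega\mu$, that is,
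\begin{equation}\label{lower}
\cH(u)\ge h(\lambda)-\lambda\omega(\cM(u)-\mu).
\end{equation}
Since $\alpha<1$, the function $h$ grows linearly at infinity and has its only minimum on $[0,\infty)$ at $1$. Thus $I(\mu)=h(1)$ and $Q\in\Sigma(\mu)$.

Let $\cM(u_n)\to\mu$ and $\cH(u_n)\to I(\mu)$. By \eqref{lower}, $\lambda(u_n)$ is bounded and its only limit point is $1$. Hence $P(u_n)\to d$ and $\|u_n\|_A^2=2\cS(u_n)+\frac2qP(u_n)\to d$. Taking constant sequences, we see that $\Sigma(\mu)$ is bounded. In general, the limits given by Proposition~\ref{Pcomp} belong to the translation-invariant set $\Sigma(\mu)$. As this applies to every subsequence,
\begin{equation}\label{dist}
\dist_X(u_n,\Sigma(\mu))\to0 .
\end{equation}

Now let $\psi_n$ be solutions with $\dist_X(\psi_n(0),\Sigma(\mu))\to0$. Their conserved masses and energies tend to $\mu$ and $I(\mu)$. For large $n$, \eqref{lower} bounds $P(\psi_n(t))$, and hence $\|\psi_n(t)\|_X$, uniformly in $t$. So $\psi_n$ is global. For arbitrary times $t_n$, \eqref{dist} applies to $u_n=\psi_n(t_n)$, which proves stability.
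\end{proof}

\section{Instability result}\label{S3}
In this section $\alpha>1$, $Q$ is a ground state and $m:=\cS(Q)$. Since $q>2$ and $X\subset L^q$, the functionals $P$ and $\cS$ are of class $C^2$ on $X$.

\begin{lemma}\label{Lreal}
$Q$ is real-valued up to a constant phase.
\end{lemma}

\begin{proof}
Write $Q=a+ib$ with $a,b$ real. The operator $A$ preserves real functions, so \eqref{sharp} gives
\[
\|a^2\|_{q/2}+\|b^2\|_{q/2}\le d^{2/q-1}(\|a\|_A^2+\|b\|_A^2)=d^{2/q}=\|a^2+b^2\|_{q/2}.
\]
By the equality case of Minkowski's inequality, $a^2$ and $b^2$ are constant multiples of $|Q|^2$. So is $\operatorname{Re}Q^2=a^2-b^2$. The same argument for $e^{i\pi/4}Q$ handles $\operatorname{Im}Q^2$. Thus $Q^2=e^{2i\theta}|Q|^2$ for a constant $\theta$, and $e^{-i\theta}Q$ is real.
\end{proof}

We may therefore assume that $Q$ is real. The next lemma provides the function $\varphi$ in \eqref{F}.

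\begin{lemma}\label{Lphi}
There is a real $\varphi\in X$ with $\la Q,\varphi\ra=0$ and $0<\|\varphi\|_2<\|Q\|_2$ such that
\begin{equation}\label{open}
P(Q+\varphi)<d,\qquad \la\cS''(Q+\tau\varphi)\varphi,\varphi\ra<0\quad(0\le\tau\le1).
\end{equation}
\end{lemma}

\begin{proof}
For small $\sigma>0$, put $w:=T_{1-\sigma}Q-Q$ and $\varphi:=w-\la Q,w\ra Q/\|Q\|_2^2$. Lemma~\ref{Ldil} gives $\|w\|_X=O(\sigma)$. Since $\|Q+w\|_2=\|Q\|_2$, we have $2\la Q,w\ra=-\|w\|_2^2$, so $\|\varphi-w\|_X=O(\sigma^2)$. It follows that
\[
P(Q+\varphi)=(1-\sigma)^\alpha d+O(\sigma^2)<d,
\]
and in particular $\varphi\neq0$. Because $\cS'(Q)=0$ and $h'(1)=0$, expanding both sides of $\cS(Q+w)-\cS(Q)=h(1-\sigma)-h(1)$ gives $\la\cS''(Q)w,w\ra=h''(1)\sigma^2+o(\sigma^2)$. By the continuity of $\cS''$,
\[
\la\cS''(Q+\tau\varphi)\varphi,\varphi\ra=h''(1)\sigma^2+o(\sigma^2)\quad\text{uniformly in }\tau\in[0,1].
\]
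Finally, $h''(1)=-\alpha(\alpha-1)d/q<0$ by \eqref{h}, so any small $\sigma$ will do.
\end{proof}

Fix this $\varphi$, and let $\Phi:=Q-i\varphi$.

\begin{lemma}\label{Lconc}
There is $\rho>0$ such that, if $\|u-Q\|_X<\rho$, $P(u)>d$ and $\cS(u)<m$, then
\[
\la\cS'(u),i\Phi\ra\ge m-\cS(u).
\]
\end{lemma}

\begin{proof}
Put $\zeta:=i(\Phi-u)=\varphi+i(Q-u)$. If $\rho$ is small, then \eqref{open} and continuity show that $P(u+\zeta)<d$ and that $\tau\mapsto\cS(u+\tau\zeta)$ is concave on $[0,1]$. Choose $\tau\in(0,1)$ with $P(u+\tau\zeta)=d$. By \eqref{level} and concavity,
\[
m\le\cS(u+\tau\zeta)\le\cS(u)+\tau\la\cS'(u),\zeta\ra .
\]
As $m-\cS(u)>0$, this gives $\la\cS'(u),\zeta\ra\ge m-\cS(u)$. It remains to note that $\la\cS'(u),iu\ra=0$ by phase invariance.
\end{proof}

For $u\in X$, the function $g\mapsto\la gu,\Phi\ra$ is continuous on $G$, vanishes at infinity and is odd under $g\mapsto-g$. So the maximum in \eqref{F} is attained. Moreover, $F$ is $G$-invariant and Lipschitz on $L^2$, and
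\begin{equation}\label{Fbound}
0\le F(u)\le\|\Phi\|_2\|u\|_2 .
\end{equation}

\begin{lemma}\label{Lmax}
There is $\varepsilon>0$ such that $\dist_X(u,GQ)<\varepsilon$ and $\la u,\Phi\ra=F(u)$ imply $\|u-Q\|_X<\rho$.
\end{lemma}

\begin{proof}
Write $gQ=e^{i\theta}Q_z$ with $Q_z:=Q(\cdot+z)$. Bessel's inequality for the real orthogonal pair $Q,\varphi$ gives
\[
\la gQ,\Phi\ra^2\le\la Q_z,Q\ra^2+\la Q_z,\varphi\ra^2
\le\|Q\|_2^4-\Big(\frac{\|Q\|_2^2}{\|\varphi\|_2^2}-1\Big)\la Q_z,\varphi\ra^2 .
\]
Hence $F(Q)=\la Q,\Phi\ra=\|Q\|_2^2$. If $g$ attains this value, then $\la Q_z,\varphi\ra=0$. In that case $\la gQ,Q\ra=\la gQ,\Phi\ra=\|Q\|_2^2$, so $gQ=Q$.

Suppose now that $\|u_n-g_nQ\|_X\to0$ and $\la u_n,\Phi\ra=F(u_n)$. Then $\la g_nQ,\Phi\ra\to F(Q)>0$. Thus $\{g_n\}$ stays in a compact subset of $G$, and each of its limit points fixes $Q$. Therefore $u_n\to Q$ in $X$, which proves the lemma.
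\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\psi$ be the solution with $\psi(0)=cQ$, where $c>1$. By conservation,
\[
\delta:=m-\cS(\psi(t))=d\Big(\frac{c^q-1}q-\frac{c^2-1}2\Big)>0 .
\]
By \eqref{level}, $P(\psi(t))$ never equals $d$. Since $P(cQ)>d$, we have $P(\psi(t))>d$ throughout.

Suppose that $\dist_X(\psi(t),GQ)<\varepsilon$ for all $t\ge0$ in the interval of existence. Then $\psi$ is bounded in $X$, so it exists for all $t\ge0$. By \eqref{WS}, it is $C^1$ with values in $X'$. Fix $t\geq0$, and choose $g\in G$ such that $u:=g\psi(t)$ satisfies $\la u,\Phi\ra=F(\psi(t))=F(u)$. Lemma~\ref{Lmax} gives $\|u-Q\|_X<\rho$. The curve $\tau\mapsto e^{-i\omega\tau}g\psi(t+\tau)$ has derivative $-i\cS'(u)$ at $\tau=0$. Hence, by Lemma~\ref{Lconc}, as $\tau\downarrow0$,
\begin{align*}
F(\psi(t+\tau))&\ge\la e^{-i\omega\tau}g\psi(t+\tau),\Phi\ra\\
&=F(\psi(t))+\tau\la\cS'(u),i\Phi\ra+o(\tau)\ \ge\ F(\psi(t))+\delta\tau+o(\tau).
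\end{align*}
So the continuous function $F(\psi(t))$ has lower right Dini derivative at least $\delta$ at every $t\ge0$, and $F(\psi(t))\ge\delta t$. This contradicts \eqref{Fbound} and the conservation of mass. Since $\varepsilon$ is independent of $c$, letting $c\downarrow1$ proves the theorem.
\end{proof}

\section{Traveling wave solutions}\label{S4}
Existence was obtained in Section~\ref{S2}. The limit $|v|\to1$ requires only one test function.

\begin{proof}[Proof of Theorem \ref{T5}]
Complex conjugation changes $v$ into $-v$, so let $v\ge0$. Fix a Schwartz function $\chi\neq0$ with Fourier support in $\{\eta\le0\}$, normalized by $K(\chi)+\omega\|\chi\|_2^2=P(\chi)$. On that half-plane, $|\eta|+v\eta=(1-v)|\eta|$. Hence $\chi_v(x,y):=\chi(x,y/(1-v))$ satisfies
\[
\|\chi_v\|_A^2=(1-v)\big(K(\chi)+\omega\|\chi\|_2^2\big)=(1-v)P(\chi)=P(\chi_v).
\]
Thus $\chi_v\in\mathcal N$, and
\[
\|\partial_xQ_{\omega,v}\|_2^2+\omega\|Q_{\omega,v}\|_2^2\le\|Q_{\omega,v}\|_A^2=d\le(1-v)P(\chi).\qedhere
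\]
\end{proof}

\section{Cauchy problem}\label{S5}
We write $L^r_T$ for $L^r((-T,T))$. We use the one-dimensional Strichartz estimate \cite[Theorem 2.3.3]{Caz}: if $i\partial_tw+\partial_{xx}w=J$ and $1\le b\le2$, then, uniformly in $T$,
\begin{equation}\label{1D}
\|w\|_{L^4_TL^\infty_x}\lesssim\|w(0)\|_{L^2_x}+\|J\|_{L_T^{4/(5-b)}L_x^{2/b}}.
\end{equation}

\begin{lemma}\label{Lstr}
If $i\partial_tu-Lu=J$, $s>1/2$ and $1\le b\le2$, then
\[
\|u\|_{L^4_TL^\infty_{x,y}}\le C_1\big(\|u(0)\|_Y+\|J\|_{L_T^{4/(5-b)}L_x^{2/b}H^s_y}\big).
\]
\end{lemma}

\begin{proof}
Let $u_\eta(t,x)$ be the Fourier transform of $u$ in $y$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|u\|_{L^4_TL^\infty_{x,y}}\lesssim\int\|u_\eta\|_{L^4_TL^\infty_x}\,d\eta
\lesssim\big\|(1+|\eta|)^s\|u_\eta\|_{L^4_TL^\infty_x}\big\|_{L^2_\eta}.
\]
Apply \eqref{1D} to $e^{it|\eta|}u_\eta$. Both exponents on $J$ are at most $2$, so Minkowski's inequality moves the $L^2_\eta$ norm inside.
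\end{proof}

For the pairs $(p,s)$ in Theorem~\ref{T6} we also have
\begin{equation}\label{tame}
\|f(u)\|_{H^s(\R)}\lesssim\|u\|_{L^\infty(\R)}^{p-1}\|u\|_{H^s(\R)} .
\end{equation}
For $s<1$, this follows from the bound $|f(a)-f(a')|\lesssim(|a|+|a'|)^{p-1}|a-a'|$ and the identity $\|u\|_{\dot H^s}^2=c_s\iint|u(y)-u(y')|^2|y-y'|^{-1-2s}dy\,dy'$. For $s=1$, it is the chain rule. For $p=3,5$, it follows from the product estimate $\|uw\|_{H^s}\lesssim\|u\|_\infty\|w\|_{H^s}+\|w\|_\infty\|u\|_{H^s}$, which holds for all $s\ge0$ \cite[Lemma A.8]{Tao}.

\begin{proof}[Proof of Theorem \ref{T6}]
Let $R>\|\psi_0\|_Y$ and $\delta,T>0$. Give the set
\[
E:=\{u\mid\|u\|_{L^\infty_TY}\le2R,\ \|u\|_{L^4_TL^\infty_{x,y}}\le2\delta\}
\]
the metric of $L^\infty_TL^2$. It is complete, since both norms in its definition are lower semicontinuous for this metric. By \eqref{tame} and H\"older's inequality, for $u,w\in E$,
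\[
\|f(u)\|_{L^1_TY}\le\kappa R,\qquad\|f(u)-f(w)\|_{L^1_TL^2}\le\kappa\|u-w\|_{L^\infty_TL^2},
\]
where $\kappa:=CT^{(5-p)/4}\delta^{p-1}$. The group $e^{-itL}$ is unitary on $Y$ and on $L^2$. So, by Lemma~\ref{Lstr} with $b=1$, the map
\[
u\mapsto e^{-itL}\psi_0+i\int_0^te^{-i(t-\tau)L}f(u(\tau))\,d\tau
\]
is a contraction of $E$ as soon as
\[
\|e^{-itL}\psi_0\|_{L^4_TL^\infty_{x,y}}\le\delta,\qquad\kappa\le\tfrac12,\qquad C_1\kappa R\le\delta .
\]
If $p<5$, take $\delta=C_1R$ and then $T=T(R)$ small. If $p=5$, then $\kappa=C\delta^4$. In that case a small $\delta$ gives the last two conditions, and a small $T$ then gives the first. The fixed point $\psi$ lies in $C([-T,T];Y)$ because $f(\psi)\in L^1_TY$.

Two solutions in the stated class with the same data satisfy, for $t\geq0$,
\[
\|\psi_1(t)-\psi_2(t)\|_2\lesssim\int_0^t\big(\|\psi_1\|_\infty+\|\psi_2\|_\infty\big)^{p-1}\|\psi_1-\psi_2\|_2\,d\tau .
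\]
The coefficient is integrable, so Gronwall's lemma gives $\psi_1=\psi_2$. Negative times are treated in the same way. Finally, let $p\le2$ and let $\psi\in C([-T,T];Y)$ be any solution. Then $f(\psi)\in L^\infty_TL^{2/p}_xH^s_y$ by \eqref{tame}, and Lemma~\ref{Lstr} with $b=p$ places $\psi$ in the stated class.
\end{proof}

\appendix
\section{A regularity result}\label{appA}
The following lemma takes the place of the smoothness and decay theory of $Q$.

\begin{lemma}\label{Ldil}
If $Q\in X$ solves \eqref{sp} with $v=0$, then $\|T_\lambda Q-Q\|_X=O(1-\lambda)$ as $\lambda\uparrow1$.
\end{lemma}

\begin{proof}
Put $w:=T_\lambda Q-Q$. Dilations act strongly continuously on $X$, so $w\to0$ in $X$. By scaling,
$AT_\lambda Q=\lambda^{1-\alpha}f(T_\lambda Q)+(1-\lambda)\omega T_\lambda Q$.
Hence $Aw=f(Q+w)-f(Q)+O(1-\lambda)$ in $X'$. Pairing with $w$ gives
\begin{equation}\label{dq}
\|w\|_X^2\lesssim\int|Q|^{p-1}|w|^2+\|w\|_X^{q}+(1-\lambda)\|w\|_X .
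\end{equation}
Suppose that $(1-\lambda)/\|w\|_X\to0$ along a sequence $\lambda\uparrow1$, and let $e:=w/\|w\|_X$. For each test function $\chi$ we have $\la w,\chi\ra=\la Q,T_{1/\lambda}\chi-\chi\ra=O(1-\lambda)$. Thus $e\rightharpoonup0$ in $X$. By Lemma~\ref{Lemb}, $e$ is bounded in $L^q$ and tends to $0$ in $L^q_{\rm loc}$. Since $|Q|^{p-1}\in L^{q/(q-2)}$, it follows that $\int|Q|^{p-1}|e|^2\to0$. Dividing \eqref{dq} by $\|w\|_X^2$ now gives $1\le o(1)$, which is absurd.
\end{proof}

\section{Failure of existence for large $s$}\label{appB}
The obstruction is the singularity of $f$ at a simple zero of the solution, an idea used in \cite{CDW}.

\begin{proposition}
Let $1<p<2$ and $s>7/2$. For no $T>0$ does \eqref{WS} have a solution $\psi\in C([-T,T];Y)$ with $\psi(0)=ye^{-x^2-y^2}$.
\end{proposition}

\begin{proof}
Such a solution is odd in $y$, by the uniqueness in Theorem~\ref{T6} with $s=1$. The function $a(t,x):=\partial_y\psi(t,x,0)$ lies in $C([-T,T];L^2_x)$, and $a(0)\neq0$. Choose $\chi\in C_c^\infty((-T,T)\times\R)$ with $\iint f(a)\chi\ne0$. By \eqref{WS},
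\[
k(y):=\iint f(\psi)\chi\,dt\,dx=\iint\big(i\psi\,\partial_t\chi-\psi\,\partial_{xx}\chi+\chi|D_y|\psi\big)\,dt\,dx .
\]
So $k\in H^{s-1}(\R)\subset C^2(\R)$. On the other hand, $|\psi(t,x,y)/y|\lesssim\|\psi(t,x,\cdot)\|_{H^s}$. By dominated convergence, $k(y)/y^p\to\iint f(a)\chi\neq0$ as $y\downarrow0$. No $C^2$ function behaves in this way when $1<p<2$.
\end{proof}

\end{document}
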